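\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Convergence of Mean Curvature along the Hermitian-Yang-Mills Flow and $L^\infty$-Approximate Critical Hermitian Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a holomorphic vector bundle over a compact Hermitian manifold $X$, and let $Z$ be the set where its Harder-Narasimhan filtration is not a filtration by subbundles. Daskalopoulos and Wentworth asked whether $E$ always has $L^\infty$-approximate critical Hermitian structures. We show that it has them if and only if $Z$ is empty. When $Z$ is not empty and the filtration has two steps, for instance in rank two, the infimum of the $L^\infty$ error is exactly half the difference of the slopes. We also prove that, along the Hermitian-Yang-Mills flow, the eigenvalues of the mean curvature at a point $x$ converge to the Harder-Narasimhan type if and only if $x\notin Z$. The convergence is locally uniform on $X\setminus Z$, even where the full curvature blows up.
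\end{abstract}

\tableofcontents

\section{Introduction}

By the theorem of Donaldson and Uhlenbeck-Yau \cite{Do85,UY86}, a stable bundle over a compact K\"ahler manifold has a Hermitian metric of constant mean curvature. A semistable bundle has metrics whose mean curvature is uniformly close to a constant. This was conjectured by Kobayashi \cite{Ko87}; see Jacob \cite{Ja14} for K\"ahler manifolds and Nie-Zhang \cite{NZ18} for Gauduchon manifolds. For an unstable bundle, the work of Atiyah-Bott \cite{AB83} and Bando-Siu \cite{BS94} shows that the constant should be replaced by an endomorphism built from the Harder-Narasimhan filtration.

Let $(X,\omega)$ be a compact connected Hermitian manifold of complex dimension $n\geq2$, and let $E$ be a holomorphic vector bundle of rank $r$ on $X$. The mean curvature of a Hermitian metric $H$ on $E$ is $K_H=\sqrt{-1}\Lambda_\omega F_H$. We denote its eigenvalues by $\lambda_1\geq\cdots\geq\lambda_r$. Let $\omega_G$ be a Gauduchon metric conformal to $\omega$ \cite{Ga77}, and let $\nu$ be the probability measure proportional to $\omega\wedge\omega_G^{n-1}$. We normalize the degree of a torsion-free sheaf $S$ by $\deg S=\int_XK_h\,d\nu$, where $h$ is any metric on $\det S$. Let
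$$0=S_0\subset S_1\subset\cdots\subset S_l=E,\qquad r_\alpha=\mathrm{rank}\,S_\alpha,$$
be the Harder-Narasimhan filtration \cite{Ko87,Br01}. The type of $E$ is the vector $\mu=(\mu_1\geq\cdots\geq\mu_r)$ in which $\mu_i$ is the slope of $S_\alpha/S_{\alpha-1}$ for $r_{\alpha-1}<i\leq r_\alpha$. For $0<\alpha<l$ put
$$\gamma_\alpha=\mu_{r_\alpha}-\mu_{r_\alpha+1}>0,\qquad Z_\alpha=\{x\in X~|~E/S_\alpha\text{ is not locally free at }x\}.$$
Then $Z=\bigcup Z_\alpha$ is an analytic set of codimension at least two. On $X\setminus Z$ we have the Harder-Narasimhan endomorphism
$$\Psi_H=\mu_r\,\mathrm{Id}+\sum_{0<\alpha<l}\gamma_\alpha\pi_\alpha,$$
where $\pi_\alpha$ is the $H$-orthogonal projection onto $S_\alpha$. Its eigenvalues are the $\mu_i$.

Following Daskalopoulos-Wentworth \cite{DW04}, one says that $E$ has $L^p$-approximate critical Hermitian structures if $\|K_H-\Psi_H\|_{L^p}$ can be made arbitrarily small with smooth metrics $H$. They proved that such structures exist on K\"ahler surfaces for every $p<\infty$, and for $p=\infty$ when $Z$ is empty. The result for finite $p$ was extended to all compact K\"ahler manifolds by Jacob \cite{Ja16} and Sibley \cite{Si15}. A version on Gauduchon manifolds is due to Li-Zhang-Zhang \cite{LZZ21}, who also obtained one-sided uniform bounds for $\lambda_1$ and $\lambda_r$.

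These structures are a main tool in the study of the Hermitian-Yang-Mills flow
\begin{equation}\label{flow}
H^{-1}\frac{\partial H}{\partial t}=-K_H,\qquad H(0)=H_0,
\end{equation}
which has a solution for all $t\geq0$ \cite{Do85,Zh05}. The customary constant on the right hand side only rescales $H$, so we omit it. On K\"ahler manifolds, the eigenvalues of the mean curvature converge to $\mu$ in $L^p$ for $p<\infty$ \cite{DW04,Ja16,Si15}. Chen-Li-Zhang-Zhang \cite{CLZZ26} recently established convergence of the eigenvalues in the Gauduchon case, together with the monotonicity of $\sup\lambda_1$ and $\inf\lambda_r$. In the K\"ahler case the connections also subconverge smoothly, modulo gauge, outside a bubbling set \cite{HT04}. Sibley-Wentworth \cite{SW15} identified this set with the singular set of the graded sheaf of the Harder-Narasimhan-Seshadri filtration. It contains $Z$ and is in general larger.

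The case $p=\infty$ was left as a question in \cite[Section 3]{DW04}.

\emph{Does every holomorphic vector bundle have $L^\infty$-approximate critical Hermitian structures?}

To measure the failure, let $\|\cdot\|$ be the operator norm and put
$$\varepsilon(E)=\inf_H\sup_{X\setminus Z}\|K_H-\Psi_H\|.$$
Our first theorem answers the question.

\begin{theorem}\label{main-approx}
We have $\varepsilon(E)=0$ if and only if $Z=\emptyset$. If $Z\neq\emptyset$, then
\begin{equation}\label{defect}
\frac12\max\{\gamma_\alpha~|~Z_\alpha\neq\emptyset\}\leq\varepsilon(E)\leq\frac12(\mu_1-\mu_r).
\end{equation}
In particular, $\varepsilon(E)=\frac12(\mu_1-\mu_r)$ if $Z\neq\emptyset$ and $l=2$.
\end{theorem}

For $l\geq3$ we do not determine the exact value of $\varepsilon(E)$. The lower bound in \eqref{defect} is elementary, and comes from the discontinuity of $\Psi_H$ along $Z$. It says nothing about the eigenvalues alone, since those of $\Psi_H$ are constant. The next theorem determines exactly where the eigenvalues converge along the flow. It also gives the upper bound in \eqref{defect}.

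\begin{theorem}\label{main-flow}
Let $H(t)$ be the solution of \eqref{flow} with any initial metric.
\begin{enumerate}
\item[(1)] As $t\to\infty$, $\|K_{H(t)}-\Psi_{H(t)}\|\to0$ locally uniformly on $X\setminus Z$.
\item[(2)] If $x\in Z$, then $(\lambda_1,\dots,\lambda_r)(x,t)$ does not converge to $\mu$.
\end{enumerate}
In particular, the eigenvalues converge to $\mu$ uniformly on $X$ if and only if the Harder-Narasimhan filtration is a filtration by subbundles.
\end{theorem}

The difficulty in (1) is that the full curvature can be unbounded on compact subsets of $X\setminus Z$. We therefore never use the full curvature. We work with the Pl\"ucker section $\sigma$ of $S_\alpha$ and with local holomorphic sections of the dual bundle. Off $Z$, the gap $\gamma_\alpha$ forces any local holomorphic splitting of $\sigma$ to become orthogonal, and this gives a pointwise lower bound for $|\sigma|$. Adding multiples of $|\sigma|^2$ and $|K|^2$ cancels the gradient terms in the evolution of $\langle K\sigma,\sigma\rangle$, and ultracontractivity turns integral convergence into uniform convergence. Zhang-Zhang \cite{ZZ26} use the same combination of a cancellation and ultracontractivity for the scalar curvature of the K\"ahler-Ricci flow. Part (1) is proved in Section \ref{regular}.

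In Section \ref{singular} we show that at a point of $Z$ the metric has the wrong exponential rate. To pass from this rate to the eigenvalues we need the last assertion of the following theorem, which is proved in Section \ref{integral}. Theorem \ref{main-approx} is proved in Section \ref{approx}.

Here and below $K=K_{H(t)}$, $\dot K=\partial K/\partial t$, $|\cdot|$ is the Hilbert-Schmidt norm, and
$$\Sigma_k=\lambda_1+\cdots+\lambda_k,\qquad m_k=\mu_1+\cdots+\mu_k,\qquad\Sigma_0=m_0=0.$$

\begin{theorem}\label{main-integral}
Along \eqref{flow}, $\sup_X\Sigma_k$ decreases to $m_k$ for each $k$, and $\lambda_i\to\mu_i$ in $L^1$ for each $i$. Moreover, $\sup_X\big(|\dot K|+|K|^2\big)$ decreases to $|\mu|^2$.
\end{theorem}

\section{Basic facts and estimates}

Write $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$ and $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$. Then $\int_X\Delta f\,d\nu=0$ for all smooth $f$. All integrals are taken with respect to $\nu$. The constants $C,c>0$ are independent of $t$.

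We use three standard facts about the operator $\Delta$.

{\rm(a)} The kernel of $e^{\Delta}$ with respect to $\nu$ lies between $C^{-1}$ and $C$.

{\rm(b)} There is a Green kernel $G$, with $C^{-1}\leq G(y,z)\dist(y,z)^{2n-2}\leq C$, whose integral operator satisfies
$$G(\Delta f)=\Delta(Gf)=\int_Xf-f.$$

{\rm(c)} Let $f\geq0$ be a Lipschitz function on a coordinate ball $B_\rho$, $\rho\leq1$, with $\Delta f\geq-C_0f-C_1$ weakly. Then for every $\kappa>0$,
\begin{equation}\label{mean-value}
\sup_{B_{\rho/2}}f\leq C\Big(\fint_{B_\rho}f^\kappa\Big)^{1/\kappa}+CC_1\rho^2,
\end{equation}
where $C$ is independent of $f$, $\rho$ and $C_1$. This is the local maximum principle \cite[Theorems 8.17 and 9.20]{GT01}; small exponents follow by the usual interpolation.

We call a continuous function $f(x,t)$ a \emph{subsolution} if $f(t)\leq e^{(t-s)\Delta}f(s)$ whenever $s\leq t$. Smooth functions with $(\partial_t-\Delta)f\leq0$ are subsolutions, and so are uniform limits of subsolutions. By (a), a subsolution satisfies
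\begin{equation}\label{ultra}
\sup_Xf(t+1)\leq C\int_X\max\{f(t),0\}.
\end{equation}

\begin{lemma}\label{subsolution}
Let $f$ be a subsolution on $X\times[0,\infty)$ which is bounded below. Then $M(t)=\sup_Xf(t)$ decreases to a limit $M_\infty$, and $f(t)\to M_\infty$ in $L^1$.
\end{lemma}
\begin{proof}
The monotonicity is clear. By (a),
$$M(t)-f(t+1)\geq e^\Delta\big(M(t)-f(t)\big)\geq C^{-1}\int_X\big(M(t)-f(t)\big).$$
Hence $\int_X(M(t)-f(t))\leq C(M(t)-M(t+1))\to0$.
\end{proof}

A solution of \eqref{flow} induces solutions on duals, tensor products and exterior powers. Let $\nabla$ be the Chern connection of $H(t)$, and let $\nabla_t=\partial_t-\frac12K$, which is compatible with $H(t)$. On sections of $E$ and of the associated bundles put
$$\mathcal L=\tfrac12g^{i\bar j}(\nabla_i\nabla_{\bar j}+\nabla_{\bar j}\nabla_i),\qquad\Box=\nabla_t-\mathcal L.$$
On functions, $\Box=\partial_t-\Delta$. We write $|\nabla B|^2=|\nabla^{1,0}B|^2+|\bar\partial B|^2$. Then $g^{i\bar j}[\nabla_i,\nabla_{\bar j}]$ is the mean curvature of the bundle in question, and
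\begin{equation}\label{Bochner}
\Delta|B|^2=2\re\langle\mathcal LB,B\rangle+|\nabla B|^2,\qquad\Box|B|^2=2\re\langle\Box B,B\rangle-|\nabla B|^2.
\end{equation}

\begin{lemma}\label{evolution}
Let $s$ be a local holomorphic section which is independent of $t$. Along \eqref{flow} we have
\begin{equation}\label{evolution-equations}
\Box s=0,\qquad\Box K=0,\qquad\Box\dot K=-g^{i\bar j}[\nabla_iK,\nabla_{\bar j}K].
\end{equation}
The functions $|K|^2$, $\Sigma_k$ and $|\dot K|+|K|^2$ are subsolutions. In particular $|K|\leq C$.
\end{lemma}
\begin{proof}
We have $\mathcal Ls=-\frac12Ks=\nabla_ts$. In a holomorphic frame,
$$K=-g^{i\bar j}\partial_{\bar j}(H^{-1}\partial_iH),\qquad\partial_t(H^{-1}\partial_iH)=-\nabla_iK.$$
Therefore $\dot K=g^{i\bar j}\nabla_{\bar j}\nabla_iK$. On endomorphisms,
$$g^{i\bar j}\nabla_{\bar j}\nabla_i=\mathcal L-\tfrac12[K,\cdot\,],\qquad\nabla_t=\partial_t-\tfrac12[K,\cdot\,],$$
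so $\Box K=0$. Differentiating once more,
$$\ddot K=g^{i\bar j}\nabla_{\bar j}\big(\nabla_i\dot K-[\nabla_iK,K]\big)=\mathcal L\dot K+\tfrac12[K,\dot K]-g^{i\bar j}[\nabla_iK,\nabla_{\bar j}K].$$
This proves \eqref{evolution-equations}.

Since $\Box K=0$, every smooth convex unitarily invariant function of $K$ is a subsolution. By approximation, so is $\Sigma_k$. Finally, \eqref{Bochner} and Kato's inequality give
$$\Box(|\dot K|^2+\epsilon)^{1/2}\leq|\Box\dot K|\leq2|\bar\partial K|^2=|\nabla K|^2=-\Box|K|^2.$$
Letting $\epsilon\to0$ shows that $|\dot K|+|K|^2$ is a subsolution.
\end{proof}

For a holomorphic section $s$ and $\epsilon>0$, \eqref{Bochner} and the Cauchy-Schwarz inequality give
\begin{equation}\label{holomorphic}
\Delta|s|^2=|\nabla s|^2-\langle Ks,s\rangle,\qquad\Delta\log(|s|^2+\epsilon)\geq-\frac{\langle Ks,s\rangle}{|s|^2+\epsilon}.
\end{equation}

We next introduce the Pl\"ucker section. Fix $0<\alpha<l$, and write $k=r_\alpha$ and $\gamma=\gamma_\alpha$. Choose a metric $h$ on $\det S_\alpha$ with $K_h=m_k$. Then $e^{-m_kt}h$ solves \eqref{flow}, and so does the induced metric on
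$$V=\Lambda^kE\otimes(\det S_\alpha)^{-1}.$$
Let $A$ be the mean curvature of $V$, with eigenvalues $a_1\geq a_2\geq\cdots$. Then
\begin{equation}\label{eigenvalues-V}
a_1=\Sigma_k-m_k,\qquad a_1+a_2=\Sigma_{k-1}+\Sigma_{k+1}-2m_k.
\end{equation}
The inclusion $S_\alpha\subset E$ defines a holomorphic section $\sigma$ of $V$.

\begin{lemma}\label{Plucker}
The zero set of $\sigma$ is $Z_\alpha$. The function
$$u=u_\alpha:=-\frac{\langle A\sigma,\sigma\rangle}{|\sigma|^2}=\frac{\partial}{\partial t}\log|\sigma|^2=m_k-\tr(\pi_\alpha K)$$
on $X\setminus Z_\alpha$ satisfies $\int_Xu\leq0$.
\end{lemma}
\begin{proof}
Clearly $\sigma\neq0$ off $Z_\alpha$. Suppose that $\sigma(x)\neq0$. Near $x$, $\sigma$ is decomposable by continuity, so it defines a subbundle. This subbundle agrees with $S_\alpha$ on a dense open set. Both are saturated, so they are equal, and $x\notin Z_\alpha$. For the last assertion, integrate the inequality in \eqref{holomorphic} with $s=\sigma$ and let $\epsilon\to0$.
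\end{proof}

The only result on the Harder-Narasimhan type that we quote is the following form of the $L^1$ approximation theorem.

\begin{theorem}{\rm(\cite{DW04,Ja16,Si15} for K\"ahler metrics, \cite{LZZ21} in general)}\label{quoted}
If $\omega$ is Gauduchon, then for every $\epsilon>0$ there is a smooth metric $H$ on $E$ with $\sum_i\int_X|\lambda_i(H)-\mu_i|<\epsilon$.
\end{theorem}

A conformal change of $\omega$ multiplies $K_H\,d\nu$ and all the $\mu_i$ by the same positive constant. Hence, for an arbitrary Hermitian metric $\omega$,
\begin{equation}\label{infimum}
\inf_H\int_X\Sigma_k(H)\leq m_k,\qquad1\leq k\leq r.
\end{equation}

\section{Integral convergence along the Hermitian-Yang-Mills flow}\label{integral}

\subsection{Proof of Theorem \ref{main-integral}}

The proof has four steps. The conformal change in Step 3 is the one used in \cite{LZZ21}, and the comparison of two solutions follows \cite{Do85,DW04}.

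\textbf{Step 1: Integral estimate of $\dot K$.} Let $I(t)=\int_X|\bar\partial K|^2$. Since $\frac{d}{dt}\int_X|K|^2=-2I$, we have $\int_0^\infty I\,dt<\infty$. We differentiate $I$ and integrate by parts, using $g^{i\bar j}\nabla_i\nabla_{\bar j}K=\dot K$ and $|K|\leq C$. This gives
$$I'\leq2\re\int_X\langle\bar\partial\dot K,\bar\partial K\rangle+CI\leq-2\int_X|\dot K|^2+C\int_X|\dot K||\bar\partial K|+CI\leq-\int_X|\dot K|^2+CI.$$
The mixed term comes from the derivatives of $g^{i\bar j}d\nu$. It follows that
\begin{equation}\label{Kdot-L2}
\int_0^\infty\!\!\int_X|\dot K|^2\,dt<\infty.
\end{equation}

\textbf{Step 2: Lower bound of the limit.} By Lemmas \ref{subsolution} and \ref{evolution}, $\sup_X\Sigma_k$ decreases to a number $M_k$, and $\Sigma_k\to M_k$ in $L^1$. If $k=r_\alpha$ with $0<\alpha<l$, then $\Sigma_k\geq\tr(\pi_\alpha K)$, so $M_k\geq m_k$ by Lemma \ref{Plucker}. Also $M_0=m_0$ and $M_r=m_r$. The sequence $M_k$ is concave in $k$, and $m_k$ is affine between consecutive $r_\alpha$. Hence $M_k\geq m_k$ for all $k$.

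\textbf{Step 3: Upper bound of the limit.} Fix $k$ and $\epsilon>0$. By \eqref{infimum} there are a metric $\hat H$ and a smooth function $f\geq\Sigma_k(\hat H)$ with $\int_Xf\leq m_k+\epsilon$. Solve $\Delta\phi=f-\int_Xf$. The metric $e^\phi\Lambda^k\hat H$ on $\Lambda^kE$ has mean curvature at most $m_k+\epsilon$. The same is then true of the solution $H'(t)$ of \eqref{flow} on $\Lambda^kE$ which starts from it.

The identity map is a holomorphic section of the bundle of homomorphisms between $(\Lambda^kE,\Lambda^kH)$ and $(\Lambda^kE,H')$, in either direction. Its squared norm is a subsolution by Lemma \ref{evolution}. So $C_\epsilon^{-1}H'\leq\Lambda^kH\leq C_\epsilon H'$ for all time, and
\begin{equation}\label{comparison}
\Lambda^kH(t+T)\geq C_\epsilon^{-2}e^{-(m_k+\epsilon)T}\Lambda^kH(t),\qquad t,T\geq0.
\end{equation}

Fix $T$. By Step 2 and \eqref{Kdot-L2} there are points $x_t$ such that
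$$|\Sigma_k(x_t,t)-M_k|+\int_t^{t+T}|\dot K|(x_t,t')\,dt'\longrightarrow0\qquad\text{as }t\to\infty.$$
Let $\xi\in\Lambda^kE_{x_t}$ be an eigenvector of the mean curvature at time $t$ with eigenvalue $\Sigma_k(x_t,t)$. The metrics at times in $[t,t+T]$ are equivalent up to a factor $e^{CT}$. Hence $\frac{d}{dt'}\log|\xi|^2=-M_k+o(1)$ on this interval. By \eqref{comparison},
$$M_kT\leq(m_k+\epsilon)T+2\log C_\epsilon.$$
Letting $T\to\infty$ and then $\epsilon\to0$ gives $M_k=m_k$. In particular $\lambda_i\to\mu_i$ in $L^1$.

\textbf{Step 4: Uniform estimate of $\dot K$.} We now know that $|K|^2\to|\mu|^2$ in $L^1$. By \eqref{Kdot-L2}, $\int_X|\dot K|\to0$ along a sequence of times tending to infinity. Lemma \ref{subsolution}, applied to $|\dot K|+|K|^2$, gives the last assertion. \qed

\subsection{Estimates of the Pl\"ucker section}

By Theorem \ref{main-integral}, the function
$$\delta(t)=\max_{1\leq j\leq r}\Big(\sup_X\Sigma_j(t)-m_j\Big)\geq0$$
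decreases to zero. The trace of $K$ solves the heat equation, so $\tr K\to m_r$ uniformly. Fix $\alpha$ as in Lemma \ref{Plucker}. Since $m_{k-1}+m_{k+1}-2m_k=-\gamma$, we obtain from \eqref{eigenvalues-V}
\begin{equation}\label{gap}
a_1\leq\delta,\qquad a_1+a_2\leq-\gamma+2\delta\qquad\text{on all of }X.
\end{equation}
Put
$$b(t)=\int_X\log|\sigma|^2,\qquad w=\log|\sigma|^2-b,\qquad v=u+\delta.$$
Fix an exponent $p$ with $1<p<\frac{n}{n-1}$.

\begin{lemma}\label{potential}
We have $|\sigma|\leq C$ and
\begin{gather}
0\leq v\leq C,\qquad\int_Xv\leq\delta,\qquad-\delta\leq b'\leq0,\label{v-bounds}\\
w\leq C\delta,\qquad\|w\|_{L^p}\leq C\delta,\qquad|\partial_tw|\leq C,\qquad v\leq\partial_tw+\delta.\label{w-bounds}
\end{gather}
\end{lemma}
\begin{proof}
The function $|\sigma|^2$ is a subsolution, so it is bounded. We have $u\geq-a_1\geq-\delta$ and $b'=\int_Xu\leq0$, which gives \eqref{v-bounds}. The last two bounds in \eqref{w-bounds} follow from $\partial_tw=u-b'$.

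Let $f=\log(|\sigma|^2+\epsilon)$. By \eqref{holomorphic}, the function $\Delta f+\delta$ is nonnegative, and its integral is $\delta$. By (b),
$$f-\int_Xf=-G(\Delta f+\delta)+\delta\,G(1).$$
The functions $G(\cdot,z)$ are positive and uniformly bounded in $L^p$. Letting $\epsilon\to0$ gives the first two bounds in \eqref{w-bounds}.
\end{proof}

\section{The regular case: proof of Theorem \ref{main-flow} for $x\notin Z$}\label{regular}

We keep $\alpha$ fixed until the last proof of this section.

\subsection{Lower bound of the Pl\"ucker section}

\begin{proposition}\label{no-dip}
As $t\to\infty$, $w\to0$ locally uniformly on $X\setminus Z_\alpha$.
\end{proposition}
\begin{proof}
Let $B_1\Subset X\setminus Z_\alpha$ be a coordinate ball, and let $\theta$ be a holomorphic section of $V^*$ near $\overline{B_1}$ with $\theta(\sigma)=1$. Both are independent of $t$. Put
$$q=\log\big(|\theta|^2|\sigma|^2\big)\geq0.$$
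By \eqref{holomorphic}, $\Delta\log|\theta|^2\geq-C$ and $\Delta q\geq-C$.

\textbf{Step 1: A differential inequality for $q$.} Let $e_1=\sigma/|\sigma|$. The unit vector dual to $\theta/|\theta|$ has the form
$$\xi=\cos\vartheta\,e_1+\sin\vartheta\,e_2,\qquad\cos\vartheta=e^{-q/2},$$
where $e_2$ is a unit vector orthogonal to $e_1$. Since $\langle Ae_1,e_1\rangle=-u$,
$$\partial_tq=\langle A\xi,\xi\rangle+u=\sin^2\vartheta\,\big(\langle Ae_2,e_2\rangle+u\big)+2\sin\vartheta\cos\vartheta\,\re\langle Ae_1,e_2\rangle.$$
By \eqref{gap}, $\langle Ae_2,e_2\rangle-u\leq a_1+a_2\leq-\gamma+2\delta$. The Cauchy-Schwarz inequality for the nonnegative operator $\delta-A$ gives $|\langle Ae_1,e_2\rangle|^2\leq Cv$. Therefore
\begin{equation}\label{angle}
\partial_tq\leq-\gamma(1-e^{-q})+2v+Ce^{-q/2}\sqrt v.
\end{equation}

\textbf{Step 2: Uniform bound of $q$.} Choose $t_0$ with $\delta(t_0)\leq\gamma/8$. By \eqref{angle} and Lemma \ref{potential}, there is $q_0\geq\sup_{B_1}q(t_0)$ such that
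$$\partial_t(q-2w)\leq-\frac\gamma2\qquad\text{wherever }q\geq q_0\text{ and }t\geq t_0.$$
Suppose that $q(y,t)>q_0$, and let $t'\in[t_0,t]$ be the last time at which $q(y,t')\leq q_0$. Then
$$q(y,t)\leq q_0+2w(y,t)-2w(y,t')-\frac\gamma2(t-t').$$
The function $w$ is bounded above and Lipschitz in time. So, for all $y\in B_1$ and $t\geq t_0$,
$$q(y,t)\leq C+\max_{j\in\mathbb Z,~0\leq j\leq t-t_0}\Big(2|w(y,t-j)|-\frac{\gamma j}{2}\Big).$$
Let $\kappa=\frac{p-1}{2}$. For $j\geq1$ we have
$$\Big(2|w|-\frac{\gamma j}{2}\Big)_+^{\kappa}\leq Cj^{\kappa-p}|w|^p,$$
and $\kappa-p<-1$. Summing over $j$ and using \eqref{w-bounds}, we get $\int_{B_1}q^\kappa\leq C$. By \eqref{mean-value}, $q\leq C$ on $B_{1/2}$ for all $t\geq t_0$.

\textbf{Step 3: Convergence.} On $B_{1/2}$ we now have $1-e^{-q}\geq cq$. Hence \eqref{angle} and \eqref{v-bounds} give
$$\frac{d}{dt}\int_{B_{1/2}}q\leq-c\int_{B_{1/2}}q+C\sqrt\delta.$$
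Thus $q\to0$ in $L^1(B_{1/2})$. The function $f=q-w=\log|\theta|^2+b$ therefore tends to zero in $L^1(B_{1/2})$, and $\Delta f\geq-C$. Apply \eqref{mean-value} to $\max\{f,0\}$ on balls of a small radius $\rho$. This gives
$$\limsup_{t\to\infty}\sup_{B_{1/4}}f\leq C\rho^2$$
for every small $\rho>0$. Since $-f\leq w\leq C\delta$, we conclude that $w\to0$ uniformly on $B_{1/4}$.
\end{proof}

\subsection{Convergence of the mean curvature}

\begin{proposition}\label{u-convergence}
As $t\to\infty$, $u\to0$ locally uniformly on $X\setminus Z_\alpha$.
\end{proposition}
\begin{proof}
Since $u\geq-\delta$, only an upper bound is needed. Fix a large $t$. On $X\times[t-1,t]$ consider the section $s=e^{-b(t-1)/2}\sigma$, which does not depend on time. By Lemma \ref{potential}, $|s|^2\leq2$.

Since $\Box A=0$ and $\Box s=0$, only products of first derivatives occur in $\Box\langle As,s\rangle$. For $0<\epsilon\leq1$ we obtain
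$$\big|\Box\langle As,s\rangle\big|\leq C\big(|\nabla s|^2+|\nabla K||\nabla s|\big)\leq\epsilon|\nabla K|^2+\frac{C_1}{\epsilon}|\nabla s|^2.$$
On the other hand, $\Box|K|^2=-|\nabla K|^2$ and $\Box|s|^2=-|\nabla s|^2$. Therefore
$$F=-\langle As,s\rangle+\epsilon|K|^2+\frac{C_1}{\epsilon}\big(|s|^2-1\big)$$
is a smooth subsolution on all of $X\times[t-1,t]$.

At time $t-1$ we have $|s|^2=e^w$ and $-\langle As,s\rangle=ue^w$. By Lemma \ref{potential},
$$\int_X\big(|u|e^w+|e^w-1|\big)\leq C\delta(t-1)$$
at that time. Apply \eqref{ultra} to $F-\epsilon\sup|K|^2$. At time $t$ this yields
$$u|s|^2\leq C\epsilon+\frac{C}{\epsilon}\delta(t-1)+\frac{C_1}{\epsilon}\big(1-|s|^2\big).$$
At time $t$ we also have $|s|^2=e^{w(t)+b(t)-b(t-1)}$. By Proposition \ref{no-dip} and \eqref{v-bounds}, this tends to $1$ locally uniformly on $X\setminus Z_\alpha$. Letting $t\to\infty$ and then $\epsilon\to0$ proves the proposition.
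\end{proof}

{\bf Proof of Theorem \ref{main-flow} (1)}: By the definitions of $\Psi$ and $u_\alpha$,
$$\tr(K\Psi)=\mu_r\tr K+\sum_\alpha\gamma_\alpha(m_{r_\alpha}-u_\alpha),\qquad|\Psi|^2=|\mu|^2=\mu_rm_r+\sum_\alpha\gamma_\alpha m_{r_\alpha}.$$
Hence on $X\setminus Z$,
$$|K-\Psi|^2=\big(|K|^2-|\mu|^2\big)-2\mu_r(\tr K-m_r)+2\sum_\alpha\gamma_\alpha u_\alpha.$$
The first term is bounded above by a quantity tending to zero, by Theorem \ref{main-integral}. The second tends to zero uniformly. The third tends to zero locally uniformly, by Proposition \ref{u-convergence}. \qed

\section{The singular case: proof of Theorem \ref{main-flow} for $x\in Z$}\label{singular}

In this section we fix $\alpha$ and a point $x\in Z_\alpha$. The symbol $o(t)$ denotes functions of $t$ alone whose quotient by $t$ tends to zero.

\subsection{Exponential rate of the metric}

By \eqref{gap}, the norm of a fixed element of $V^*$ grows at most subexponentially. We show that at $x$ all of these norms decay.

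\begin{proposition}\label{decay}
There is $c>0$ such that $|\theta|_t^2\leq Ce^{-ct}|\theta|_0^2$ for all $\theta\in V_x^*$ and all $t\geq0$.
\end{proposition}
\begin{proof}
Let $B_1$ be a coordinate ball centered at $x$, and let $\{\theta_i\}$ be a holomorphic frame of $V^*$ near $\overline{B_1}$. Put
$$\sigma_i=\theta_i(\sigma),\qquad\tau=\Big(\sum_i|\sigma_i|^2\Big)^{1/2},\qquad d_Z=\dist(\cdot,Z_\alpha).$$
These functions are independent of $t$. By the \L ojasiewicz inequality, $\tau\geq c\,d_Z^N$ on $B_1$ for some $N\geq1$. Since $Z_\alpha$ has real codimension at least four, $\nu\{d_Z\leq\rho\}\leq C\rho^4$. In particular $d_Z^{-3}$ is integrable. Throughout the proof $t$ is large.

\textbf{Step 1: An almost holomorphic splitting.} Let $\eta_{ij}=\sigma_i\theta_j-\sigma_j\theta_i$. This is the contraction of $\theta_i\wedge\theta_j$ with $\sigma$. Integrating \eqref{gap} in time and using $|\sigma|\leq C$, we get on $B_1$
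\begin{equation}\label{frame-bounds}
|\theta_i|\leq e^{o(t)},\qquad|\eta_{ij}|\leq e^{-\gamma t/2+o(t)}.
\end{equation}
By the identity in \eqref{holomorphic} and a cut-off function, $\nabla\theta_i$ and $\nabla\eta_{ij}$ satisfy the same respective bounds in $L^2(B_{1/2})$.

On $B_1\setminus Z_\alpha$ define
$$\Theta=\tau^{-2}\sum_i\bar\sigma_i\theta_i.$$
Then $\Theta(\sigma)=1$, and so
\begin{equation}\label{Theta-bounds}
C^{-1}\leq|\Theta|\leq e^{o(t)}\tau^{-1}.
\end{equation}
Moreover,
\begin{equation}\label{division}
\theta_j-\sigma_j\Theta=\tau^{-2}\sum_i\bar\sigma_i\eta_{ij}.
\end{equation}
Since $\sum_j\sigma_j\bar\partial(\tau^{-2}\bar\sigma_j)=0$, it follows that
$$\bar\partial\Theta=\sum_j\bar\partial(\tau^{-2}\bar\sigma_j)\,(\theta_j-\sigma_j\Theta)=\sum_{i,j}\beta_{ij}\eta_{ij},\qquad\beta_{ij}=\tau^{-2}\bar\sigma_i\,\bar\partial(\tau^{-2}\bar\sigma_j).$$
Here $|\beta_{ij}|\leq C\tau^{-3}$ and $|\partial\beta_{ij}|\leq C\tau^{-4}$.

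Let $f=\log|\Theta|^2$. By \eqref{Bochner},
$$\Delta f\geq-C-2\frac{|g^{i\bar j}\nabla_i\nabla_{\bar j}\Theta|}{|\Theta|}-2\frac{|\nabla^{1,0}\Theta||\bar\partial\Theta|}{|\Theta|^2}.$$
We have $|\nabla^{1,0}\Theta|\leq C\tau^{-2}\sum_i(|\theta_i|+|\nabla\theta_i|)$. Together with the bounds above, this shows that on $B_{1/2}\setminus Z_\alpha$
\begin{equation}\label{almost-subharmonic}
\Delta f\geq-C-d_Z^{-5N}R,\qquad\int_{B_{1/2}}R\leq e^{-\gamma t/4},
\end{equation}
where $R\geq0$ is the continuous function
$$R=C\sum_{i,j}\big(|\eta_{ij}|+|\nabla\eta_{ij}|\big)+C\sum_i\big(|\theta_i|+|\nabla\theta_i|\big)\sum_{i,j}|\eta_{ij}|.$$

\textbf{Step 2: Upper bound of $\Theta$.} Let $c_0=\gamma/(44N)$ and $D=B_{1/2}\cap\{d_Z>e^{-2c_0t}\}$. Put
$$J=e^{-c_0t}d_Z^{-3}+\mathbf 1_Dd_Z^{-5N}R,\qquad\Phi=GJ\geq0.$$
By \eqref{almost-subharmonic} and the choice of $c_0$,
\begin{equation}\label{Phi-small}
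\int_X\Phi\leq C\int_XJ\leq Ce^{-c_0t}.
\end{equation}
Integrating the lower bound of $G(y,\cdot)$ over the ball of radius $d_Z(y)/2$ about $y$, we also get
\begin{equation}\label{Phi-large}
\Phi\geq ce^{-c_0t}d_Z^{-1}.
\end{equation}

By \eqref{Theta-bounds}, $f\leq o(t)-2N\log d_Z$. Hence \eqref{Phi-large} shows that $f-\Phi<0$ wherever $0<d_Z\leq2e^{-2c_0t}$. On $D$ we have $\Delta(f-\Phi)\geq-C$, by (b) and \eqref{almost-subharmonic}. So $\max\{f-\Phi,0\}$, extended by zero across $Z_\alpha$, is a locally Lipschitz function on $B_{1/2}$ whose Laplacian is at least $-C$. Its integral is $o(t)$, because $\log d_Z$ is integrable. Now \eqref{mean-value} gives
\begin{equation}\label{Theta-upper}
|\Theta|^2\leq e^{\Phi+o(t)}\qquad\text{on }B_{1/4}\setminus Z_\alpha.
\end{equation}

\textbf{Step 3: Decay at $x$.} Let $\rho=e^{-c_0t/(2n+2)}$. Since $\sigma(x)=0$, we have $\tau\leq C\rho$ on $B_\rho$. At a point of $B_\rho$ where $\Phi\leq1$, we have $d_Z\geq ce^{-c_0t}$ by \eqref{Phi-large}. At such a point, \eqref{frame-bounds}, \eqref{division} and \eqref{Theta-upper} give
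$$|\theta_j|\leq\tau|\Theta|+\tau^{-1}e^{-\gamma t/2+o(t)}\leq\rho\,e^{o(t)}.$$
By \eqref{Phi-small}, the set $\{\Phi>1\}$ has measure at most $C\rho^{2n+2}$. On this set we use $|\theta_j|\leq e^{o(t)}$. Altogether,
$$\fint_{B_\rho}|\theta_j|^2\leq\rho^2e^{o(t)}.$$
Since $\Delta|\theta_j|^2\geq-C|\theta_j|^2$, \eqref{mean-value} yields
$$|\theta_j|^2(x)\leq e^{-c_0t/(n+1)+o(t)}.$$
The $\theta_j(x)$ form a basis of $V_x^*$, so the proposition follows.
\end{proof}

\subsection{Failure of convergence}

The remaining argument is the standard cone argument for linear systems with slowly varying coefficients; see \cite{Co78}.

{\bf Proof of Theorem \ref{main-flow} (2)}: Suppose that $\lambda_i(x,t)\to\mu_i$ for all $i$. Then $|K|^2(x,t)\to|\mu|^2$, so $|\dot K|(x,t)\to0$ by Theorem \ref{main-integral}. In a $\nabla_t$-parallel unitary frame of $V_x$, the operator $A$ is therefore a Hermitian matrix with
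$$a_1\to0,\qquad a_2\to-\gamma,\qquad\dot A\to0.$$
For large $t$, the projection $P(t)$ onto the top eigenline of $A(t)$ is smooth, and $\epsilon(t)=2\|\dot P(t)\|\to0$.

The vector $\xi(t)$ dual to a fixed $\theta\in V_x^*$ satisfies $\dot\xi=\frac12A\xi$. Put $\xi_1=|P\xi|$ and $\xi_2=|(1-P)\xi|$. Since $\dot P$ is off-diagonal with respect to $P$,
$$\frac{d}{dt}\xi_1^2\geq a_1\xi_1^2-\epsilon\xi_1\xi_2,\qquad\frac{d}{dt}\xi_2^2\leq a_2\xi_2^2+\epsilon\xi_1\xi_2.$$
Choose $t_1$ such that $a_1-a_2>2\epsilon$ for all $t\geq t_1$. Then the cone $\{\xi_2\leq\xi_1\}$ is preserved for $t\geq t_1$. Choose $\theta\neq0$ with $\xi_2(t_1)=0$. Then
$$\frac{d}{dt}\log\xi_1^2\geq a_1-\epsilon\longrightarrow0,$$
and so $|\theta|_t^2\geq e^{-o(t)}$. This contradicts Proposition \ref{decay}. \qed

\section{Approximate critical structures: proof of Theorem \ref{main-approx}}\label{approx}

If $Z=\emptyset$, then $\varepsilon(E)=0$ by Theorem \ref{main-flow} (1). It remains to prove \eqref{defect}.

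\subsection{Lower bound of the error}

Let $H$ be any smooth metric, let $x\in Z_\alpha$, and write $k=r_\alpha$. Choose points $y_j\to x$ outside $Z$ such that the flags $\{S_\beta(y_j)\}_\beta$ converge. Let $W\subset E_x$ be the limit of $S_\alpha(y_j)$, and let $\Psi$ be the limit of $\Psi_H(y_j)$.

Let $\theta$ be a holomorphic section of $V^*$ near $x$ whose value at $x$ is the inner product with a Pl\"ucker vector of $W$. The holomorphic function $\theta(\sigma)$ vanishes at $x$. Its zero set therefore has codimension at most one at $x$, while $Z$ has codimension at least two. So there are points $y_j'\to x$ outside $Z$ at which $\theta(\sigma)=0$. After passing to a subsequence, they give limits $W'$ and $\Psi'$.

The Pl\"ucker vectors of $W$ and $W'$ are orthogonal. This means that the orthogonal projection $W'\to W$ is singular, so there is a unit vector $\xi\in W'\cap W^\perp$. Then
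$$\langle\Psi'\xi,\xi\rangle\geq\mu_k,\qquad\langle\Psi\xi,\xi\rangle\leq\mu_{k+1}.$$
Since $K_H$ is continuous at $x$,
$$\gamma_\alpha\leq\|K_H(x)-\Psi\|+\|K_H(x)-\Psi'\|\leq2\sup_{X\setminus Z}\|K_H-\Psi_H\|.$$
This proves the first inequality in \eqref{defect}.

\subsection{Upper bound of the error}

Put $\bar\mu=\frac12(\mu_1+\mu_r)$ and $\ell=\frac12(\mu_1-\mu_r)$, so that $\|\Psi_H-\bar\mu\|\leq\ell$ for every $H$. Fix $0<\epsilon<1$. Since $\nu(Z)=0$, there is a smooth function $\psi$ such that
$$0<\psi\leq2,\qquad\int_X\psi=1,\qquad\psi\leq\epsilon\ \text{ on an open neighborhood }U\text{ of }Z.$$
The Hermitian metric $\psi\omega$ has the measure $\psi\,d\nu$ and the mean curvature $K'=K/\psi$. It therefore defines the same degrees and the same type $\mu$ as $\omega$.

Let $H(t)$ be a solution of \eqref{flow} with respect to $\psi\omega$. By Theorem \ref{main-flow} (1), $\|K'-\Psi_{H(t)}\|\to0$ uniformly on $X\setminus U$. By Theorem \ref{main-integral} and the uniform convergence of the trace, $\|K'-\bar\mu\|\leq\ell+o(1)$ on $X$.

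Solve $\Delta\phi=\bar\mu(\psi-1)$ and put $\tilde H=e^\phi H(t)$. Then $\Psi_{\tilde H}=\Psi_{H(t)}$, and the mean curvature of $\tilde H$ with respect to $\omega$ is
$$K_{\tilde H}=\bar\mu+\psi(K'-\bar\mu).$$
On $X\setminus U$ we have
$$K_{\tilde H}-\Psi_{\tilde H}=(\psi-1)(\Psi_{\tilde H}-\bar\mu)+\psi(K'-\Psi_{\tilde H}),$$
which has norm at most $\ell+o(1)$. On $U\setminus Z$ we have
$$\|K_{\tilde H}-\Psi_{\tilde H}\|\leq\|K_{\tilde H}-\bar\mu\|+\ell\leq(1+\epsilon)\ell+o(1).$$
Letting $t\to\infty$ and then $\epsilon\to0$ gives $\varepsilon(E)\leq\ell$. This completes the proof of Theorem \ref{main-approx}. \qed

\medskip

We close with a bundle for which $Z\neq\emptyset$ and no metric approximates even the eigenvalues of $\Psi_H$ uniformly.

\begin{example}
Let $Y\subset\mathbb P^2$ consist of two distinct points. Since $H^2(\mathbb P^2,\mathcal O(2))=0$, the Serre construction \cite[Chapter I, \S5]{OSS80} gives a vector bundle
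$$0\longrightarrow\mathcal O(1)\longrightarrow E\longrightarrow\mathcal I_Y(-1)\longrightarrow0.$$
Its Harder-Narasimhan filtration is $0\subset\mathcal O(1)\subset E$, and $Z=Y$. So $\varepsilon(E)=\frac12(\mu_1-\mu_2)>0$.

Moreover $c_1(E)=0$ and $c_2(E)=1$. If some $K_H$ had distinct eigenvalues at every point, then $E$ would split smoothly as $L\oplus L^{-1}$. This would give $c_2(E)=-c_1(L)^2\leq0$. Hence for every metric $H$ there is a point of $\mathbb P^2$ at which $\lambda_1=\lambda_2$.
\end{example}

\end{document}
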